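\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Quasi-exponentials and the Gieseker--Petri theorem]
{Spaces of quasi-exponentials and the Gieseker--Petri theorem
with many ramification points}
\author{Claude}
\date{Autonomous unpublished manuscript}

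\begin{abstract}
We consider ramification conditions, imposed at any number of distinct
complex points, on $N$-dimensional spaces of quasi-exponentials. We prove that
for generic exponents the corresponding Schubert cells meet transversally,
whatever the dimension of the intersection. We also prove a Gieseker--Petri
theorem for linear series of any rank and degree, on a general curve of any
genus, with ramification prescribed at any number of general points. The
hypothesis is that the vanishing sequence at one point avoids a hypersurface,
which is independent of the degree and of the ramification at a second point.
\end{abstract}

\maketitle

\section{Introduction}
Mukhin, Tarasov and Varchenko showed in \cite{MTV1} that the spectrum of the
$\mathfrak{gl}_N$ Gaudin model with distinct parameters
$\bs K=(K_1,\dots,K_N)$ is an intersection of Schubert cells. Its points are the
spaces of quasi-exponentials with exponents $\bs K$ and prescribed ramification
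at points $b_1,\dots,b_k$. They deduced that the intersection is transversal if
the exponents and the points are real. The same holds for spaces of polynomials
\cite{MTV2}. These theorems concern finite intersections, in which all of the
ramification is prescribed. Here we prescribe only a part of it.

Our first result is that, for arbitrary distinct complex $b_1,\dots,b_k$ and
generic $\bs K$, all intersections of the Schubert cells are transversal, in
every dimension and at every complex point. It follows that the intersections
of the closed Schubert varieties are normal, and have the same singularities as
products of Schubert varieties. Suitable exponents can be written down: if the
points $b_s$ are integers, then $K_i=p^{-i}$ will do for every large prime $p$.

The corresponding question for linear series is classical. On a general pointed
curve, the linear series with prescribed vanishing sequences at the marked
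points form a scheme of the expected dimension \cite{EH3}, and one asks whether
this scheme is smooth. Without marked points, this is the Gieseker--Petri
theorem \cite{G}. Chan, Osserman and Pflueger proved smoothness for at most two
marked points \cite{COP}. Two flags have a common adapted basis, while three
flags do not, and for three points the question is difficult already in genus
zero. There, for real marked points, it is answered by \cite{MTV2} in dimension
zero, and by \cite{L} at the real points in dimension one.

Our second result is a smoothness theorem for every genus, rank, degree and
number of marked points. Fix the genus, the rank, and the ramification at
$p_1,\dots,p_k$. We prove that the scheme is smooth for every degree and every
ramification at $p_{k+1}$, provided that the vanishing sequence at $p_0$ lies
outside a fixed hypersurface. It is also enough that this sequence grows
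geometrically with a large ratio. We have not been able to remove the hypothesis
at $p_0$, so the unrestricted question is not settled here.

Both results come from one statement about operators of rank one on spaces of
jets, which we prove by a maximum principle over a valued field.

\medskip
That statement occupies Section~\ref{jets}. In Section~\ref{petri} we describe
the obstructions to smoothness on a curve and their behavior under
degeneration. The main results, Theorems~\ref{first} and~\ref{second}, are
proved in Section~\ref{main}. Consequences are collected in Section~\ref{app}.

\medskip
Two ideas are borrowed. Exponents of widely separated sizes give the
Gelfand--Tsetlin limit of the shift of argument algebra \cite{V}, \cite{R}.
Following an element of the kernel of the Petri map through a degeneration is
the method of Eisenbud and Harris \cite{EH2}; chains of elliptic curves were
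used for this purpose in \cite{W} and \cite{COP}. For generic simplicity of the
Gaudin spectrum, which corresponds to finite intersections, see also \cite{FFR}.

\section{Operators on jets}\label{jets}
\subsection{Schubert cells}
Let $\F$ be an algebraically closed field of characteristic zero, $M\ge2$, and
$J=\F[x]/(x^M)$. For an operator $A$ on $J$ write $Ax^c=\sum_aA_{ac}x^a$. We call
$A$ {\it raising\/} if $A_{ac}=0$ for $a\le c$, and {\it lowering\/} if
$A_{ac}=0$ for $a\ge c$. For $f\in J$ and $v\in J^*$, the operator
$g\mapsto v(g)f$ is denoted by $f\otimes v$.

The orders of the nonzero elements of a subspace $X\in\Gr(N,J)$ form its
{\it vanishing sequence\/} $a_1<\dots<a_N$. The subspaces with a given vanishing
sequence form a Schubert cell, of codimension $\sum_i(a_i-i+1)$. The cells are
the orbits of the group $B$ of linear automorphisms of $J$ preserving all the
subspaces $x^aJ$.

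\begin{lem}\label{conormal}
Let $f_1,\dots,f_N$ be a basis of $X$. The conormal space at $X$ to the cell
containing $X$ consists of the raising operators
$\varphi=\sum_if_i\otimes v_i$ such that all $v_i$ vanish on $X$. The value of
$\varphi$ on the tangent vector $f_i\mapsto g_i$ is $\sum_iv_i(g_i)$.
\end{lem}
\begin{proof}
The trace identifies the cotangent space with $\Hom(J/X,X)$. The tangent space
to the cell is the image of the Lie algebra of $B$, and the annihilator of that
Lie algebra under the trace form consists of the raising operators.
\end{proof}

\subsection{Exceptional exponents}\label{system}
Fix distinct $b_1,\dots,b_k\in\F$ and elements $F_1,\dots,F_k\in xJ$ with
$F_s'(0)\ne0$. Let $\bs K\in\F^N$. Given nonzero polynomials
$p_1,\dots,p_N\in\F[u]$ of degree less than $M$ and functionals
$\ell_{is}\in J^*$, put
\[
T_{is}=p_i(b_s+x)\otimes\ell_{is}\,,\qquad
R_{is}=e^{K_iF_s}\,T_{is}\,e^{-K_iF_s},
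\]
where the exponentials act on $J$ by multiplication. Consider the conditions:
\begin{enumerate}
\item[(a)] $\sum_s\ell_{is}\bigl(q(b_s+x)\bigr)=0$ for all $i$ and all
$q\in\F[u]$ with $\deg q\le\deg p_i$;
\item[(b)] $R_{is}R_{js}=0$ for all $i,j,s$;
\item[(c)] the operator $\sum_iR_{is}$ is raising for all $s$.
\end{enumerate}
We call $\bs K$ {\it exceptional\/} if these conditions can be satisfied with
not all $\ell_{is}$ equal to zero. The exceptional sequences form a
constructible set. It is invariant under the translations $K_i\mapsto K_i+c$,
since $e^{cF_s}\in B$.

\subsection{Maximum principle}
\begin{prop}\label{valued}
Let $\F$ carry a non-archimedean absolute value whose residue field has
characteristic zero or at least $M$. Assume that $|b_s|\le1$, that
$|b_s-b_{s'}|=1$ for $s\ne s'$, that the coefficients of $F_s$ have absolute
value at most $1$, and that $|F_s'(0)|=1$. If
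\[
1<|K_1|<|K_2|<\dots<|K_N|\,,
\]
then $\bs K$ is not exceptional.
\end{prop}
\begin{proof}
Suppose that (a)--(c) hold and some $\ell_{is}$ is nonzero. For $r>0$ put
\[
\|A\|_r=\max_{a,c}\,|A_{ac}|\,r^{a-c}.
\]
This is the operator norm for the norm $\|\sum g_ax^a\|=\max|g_a|r^a$ on $J$.
Set $r_i=|K_i|^{-1}$ and $r_{N+1}=r_N^2$, so that $1>r_1>\dots>r_{N+1}$. Set
$S_{js}=\sum_{i\le j}R_{is}$ and $S_{0s}=0$. By (b),
\begin{equation}\label{square}
T_{is}^2=0\,,\qquad S_{js}^2=0\,.
\end{equation}

For $i,j=1,\dots,N$ and $s=1,\dots,k$, consider the functions
\begin{equation}\label{functions}
\|T_{is}\|_r\ \text{ on }\ [r_i,1]\,,\qquad
\|S_{js}\|_r\ \text{ on }\ [r_{j+1},r_j]\,.
\end{equation}
Each is convex in $\log r$, so it attains its maximum at an endpoint. By (c),
the function $\|S_{Ns}\|_r$ is nondecreasing. Multiply all $\ell_{is}$ by one
constant so that the largest value of the functions \eqref{functions} is $1$.
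Then at least one of the following two cases occurs. A bar will denote reduction
to the residue field.

\smallskip
{\it Case 1: $\|T_{is}\|_1=1$ for some $i,s$.}
Fix this $i$. Rescale $p_i$, and the functionals $\ell_{i1},\dots,\ell_{ik}$
inversely, so that the largest coefficient of $p_i$ has absolute value $1$. Then
$p_i(b_s+x)$ has norm $1$ for every $s$. So all $\bar\ell_{is}$ are defined, and
one of them is nonzero.

For any $s$, a nonzero entry $(\bar T_{is})_{ac}$ with $a<c$ would give
$\|T_{is}\|_r>1$ for $r<1$. So $\bar T_{is}$ is triangular, and by
\eqref{square} it is raising. Let $e_s$ be the order of $\bar p_i$ at
$\bar b_s$. Row $e_s$ of $\bar T_{is}$ shows that $\bar\ell_{is}(x^c)=0$ for
$c\ge e_s$. The points $\bar b_s$ are distinct, so $\sum_se_s\le\deg p_i$, and a
polynomial of degree at most $\deg p_i$ can have arbitrary remainders modulo
all the $(u-\bar b_s)^{e_s}$. The reduction of (a) now gives $\bar\ell_{is}=0$
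for all $s$, a contradiction.

\smallskip
{\it Case 2: for some $j,s$, one of the operators $S_{js}$, $S_{j-1,s}$,
$T_{js}$ has norm $1$ at $r=r_j$.}
Omit the index $s$. All three operators have norm at most $1$ at $r_j$. Put
$y=K_jF'(0)x$. The powers of $y$ are an orthonormal basis of $J$ for $r=r_j$,
and we reduce matrices in this basis. Since $r_j<1$, the element $K_jF$ reduces
to $y$. Hence
\begin{equation}\label{vertex}
\bar S_j-\bar S_{j-1}=e^{y}\,\bar T_j\,e^{-y}.
\end{equation}
The point $r_j$ is the right endpoint of the interval assigned to $S_j$. It is
the left endpoint of the intervals assigned to $T_j$ and, if $j>1$, to
$S_{j-1}$. As in Case 1, maximality and \eqref{square} imply that $\bar S_j$ is
raising, while $\bar S_{j-1}$ and $\bar T_j$ are lowering.

If $\bar T_j=0$, then $\bar S_j=\bar S_{j-1}$ is both raising and lowering. So
all three reductions vanish, contrary to the assumption. Thus
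$\bar T_j=q\otimes\ell$ with $q\ne0$ and $\ell\ne0$. Let $m=\deg q$. Since
$\bar T_j$ is lowering, $\ell$ vanishes on the polynomials of degree at most
$m$. Put $v(g)=\ell(e^{-y}g)$, so that the right side of \eqref{vertex} is
$e^yq\otimes v$.

For $h=\sum_{c\le m}h_cy^c$, the coefficient of $y^a$ in $e^yh$ is
$\hat h(a)/a!$, where
\[
\hat h(z)=\sum_{c\le m}h_c\,z(z-1)\cdots(z-c+1)\,.
\]
The map $h\mapsto\hat h$ is a bijection on polynomials of degree at most $m$.
The left side of \eqref{vertex} has zero diagonal, so $v(y^a)=0$ unless
$\hat q(a)=0$. Therefore
\[
0=v(e^yh)=\sum_{0\le a<M,\ \hat q(a)=0}\frac{v(y^a)}{a!}\,\hat h(a)
\]
for all $h$ of degree at most $m$. The sum involves at most $m$ values of $a$,
and they are distinct in the residue field. By interpolation $v=0$, a
contradiction.
\end{proof}

\subsection{Lacunary sequences}
Let $C\ge1$. Call a sequence $\bs K\in\C^N$ {\it $C$-lacunary\/} if
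\[
|K_j-K_i|\ge C\max\bigl(1,\,\diam\{K_1,\dots,K_{j-1}\}\bigr)
\qquad\text{for all } i<j\,,
\]
in the usual absolute value. Translates and subsequences of a $C$-lacunary
sequence are $C$-lacunary.

\begin{cor}\label{complex}
Let $\F=\C$. For fixed $N,M,b_s,F_s$, there is a constant $C$ such that no
$C$-lacunary sequence is exceptional. The exceptional sequences lie in a
hypersurface of\/ $\C^N$.
\end{cor}
\begin{proof}
Suppose that for every real $t\ge1$ there is a $t$-lacunary exceptional
sequence. We may take $K_1=0$. The sequence and a nontrivial solution of
(a)--(c) can be chosen semialgebraically in $t$, and for large $t$ they are
given by Puiseux series in $t^{-1}$, see \cite{BCR}. This gives an exceptional
sequence over the field of complex Puiseux series.

Equip that field with the absolute value which is trivial on $\C$ and has
$|t|>1$. Then $|K_2|\ge|t|$ and $|K_{j+1}|\ge|t|\,|K_j|$. After translation by
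$t^{1/2}$, this contradicts Proposition~\ref{valued}.

The $C$-lacunary sequences contain a nonempty open set of $\C^N$. A
constructible set disjoint from it is not Zariski dense.
\end{proof}

\section{Petri tensors}\label{petri}
\subsection{Definition}
Let $Y$ be a smooth projective curve of genus $g$ over $\F$, with canonical
bundle $K_Y$, and let $P\subset Y$ be a finite nonempty set. Consider a tensor
$\ka=\sum_{i=1}^mf_i\otimes\om_i$ with $m\ge1$. Here the $f_i$ are linearly
independent rational functions spanning a space $U$, and the $\om_i$ are
linearly independent rational $1$-forms spanning a space $U'$. We call $\ka$ a
{\it Petri tensor of rank $m$ on $(Y,P)$} if the following hold.
\begin{enumerate}
\item[(P1)] The forms $f\om$ with $f\in U$, $\om\in U'$ are regular outside $P$
and have zero residues.
\item[(P2)] If $x$ is a local coordinate at $p\in P$ and $\om_i=g_i(x)\,dx$, then
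the series $\sum_if_i(x)g_i(y)$ contains only monomials $x^ay^c$ with $a+c\ge0$.
\item[(P3)] $\sum_if_i\om_i=0$.
\end{enumerate}

Condition (P2) does not depend on the coordinate. All three conditions are
unchanged when $f_i,\om_i$ are replaced by $hf_i,\om_i/h$ for a nonzero rational
function $h$. So the definition applies equally to rational sections of $L$ and
$K_Y\otimes L^{-1}$, for any line bundle $L$.

The {\it vanishing sequence\/} of $\ka$ at $p$ is that of $U$; it is defined up
to translation. The {\it pole order\/} of $\ka$ at $p$ is the largest order of
pole at $p$ of the forms $f\om$.

\begin{lem}\label{adapted}
If the functions $f_i$ have distinct orders at $p\in P$, then each form
$f_i\om_i$ is regular at $p$.
\end{lem}
\begin{proof}
Let $e=\min_i\ord_p(f_i\om_i)$. The indices attaining the minimum contribute
distinct monomials of degree $e$ to the series in (P2), and the other indices
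contribute none. Hence $e\ge0$.
\end{proof}

\subsection{Obstructions to smoothness}
For every $p\in P$ fix integers $0\le a_1(p)<\dots<a_N(p)$. Let $G_d(Y,P,\bs a)$
be the scheme of pairs $(L,X)$, where $L$ is a line bundle of degree $d$ and
$X\subset H^0(L)$ is an $N$-dimensional subspace whose vanishing sequences at
the points of $P$ are exactly the given ones. Its expected dimension is
\begin{equation}\label{rho}
\rho=g+N(d+1-g-N)-\sum_{p\in P}\sum_{i=1}^N\bigl(a_i(p)-i+1\bigr).
\end{equation}

\begin{lem}\label{tangent}
If $G_d(Y,P,\bs a)$ is not smooth of dimension $\rho$ at $(L,X)$, then there is
a Petri tensor on $(Y,P)$ with $U\subset X$ and with pole order at most $a_N(p)$
at every $p\in P$.
\end{lem}
\begin{proof}
Let $D=e\sum_{p\in P}p$, where $e>a_N(p)$ for all $p$ and $d+\deg D>2g-2$. The
pairs $(L,X)$ with $X\subset H^0(L(D))$ form a smooth Grassmann bundle over
$\operatorname{Pic}^dY$. Let $J_p$ be the stalk at $p$ of $L(D)/L(-D)$, filtered
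by the order of vanishing. Trivialize these filtered spaces locally on
$\operatorname{Pic}^dY$. Near the given point, the Grassmann bundle then maps to
$\prod_p\Gr(N,J_p)$, and $G_d(Y,P,\bs a)$ is the preimage of a product of
Schubert cells. The dimension of the bundle minus the codimension of that
product is $\rho$.

By assumption, the map is not transversal to this product. So there are conormal
vectors $\varphi_p=\sum_if_i\otimes v_{ip}$ as in Lemma~\ref{conormal}, not all
zero, whose sum vanishes on the tangent space of the bundle. Here
$f_1,\dots,f_N$ is a basis of $X$.

Varying $X$ with $L$ fixed shows that $\sum_pv_{ip}$ vanishes on $H^0(L(D))$ for
every $i$. By Serre duality there is $\om_i\in H^0(K_Y\otimes L^{-1}(D))$ with
$v_{ip}(f)=\Res_p(f\om_i)$ for all $p$. Put $\ka=\sum_if_i\otimes\om_i\ne0$.
Condition (P1) holds because $v_{ip}$ vanishes on $X$, and (P2) holds because
$\varphi_p$ is raising. A raising operator with image in $X$ kills all jets of
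order at least $a_N(p)$, which gives the bound on the poles.

Finally, deform $L$ by transition functions $1+\ep h_p$, where $\ep^2=0$ and the
$h_p$ are arbitrary Laurent series. Since $H^1(L(D))=0$, there are rational
sections $g_i$, regular outside $P$, such that $g_i+h_pf_i$ has a pole of order
at most $e$ at every $p$. The corresponding tangent vector is
$f_i\mapsto g_i+h_pf_i$. By the residue theorem,
\[
0=\sum_{p,i}\Res_p\bigl((g_i+h_pf_i)\,\om_i\bigr)
=\sum_p\Res_p\Bigl(h_p\sum_if_i\om_i\Bigr).
\]
This proves (P3).
\end{proof}

\subsection{Rational and elliptic curves}
Given two points of $Y$, the space $U$ has a basis whose elements have distinct
orders at the first point and distinct orders at the second, since two flags
have a common adapted basis. We use such a basis in the next two proofs. The
first lemma is a form of the standard two-point argument, cf.~\cite{COP}.

\begin{lem}\label{two}
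Let $P=\{p,q\}$. There are no Petri tensors on $(Y,P)$ if $Y$ is rational, or
if $Y$ is elliptic and $p-q$ is not a torsion class.
\end{lem}
\begin{proof}
By Lemma~\ref{adapted} and (P1), each $f_i\om_i$ is a nonzero regular form. So
$Y$ is elliptic and $f_i\om_i$ has no zeros. By (P1), all the functions
$f_j/f_i=f_j\om_i/(f_i\om_i)$ are regular outside $P$. Their divisors are
therefore multiples of $p-q$, so they are constant. Thus $m=1$, which
contradicts (P3).
\end{proof}

\begin{lem}\label{line}
Let $\ka$ be a Petri tensor on $(\PP^1,\{0,b_1,\dots,b_k,\infty\})$ with pole
order at most $A$ at $b_1,\dots,b_k$. Then its vanishing sequence
$(a_1,\dots,a_m)$ at $0$ is exceptional for $M=kA+2$ and $F_s=\log(1+x/b_s)$.
\end{lem}
\begin{proof}
We may assume that $U$ consists of polynomials in $u$ without a common zero. By
(P1), the forms in $U'$ are then regular outside the marked points, with poles
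of order at most $A$ at the $b_s$. Choose a basis $f_i=u^{a_i}p_i(u)$,
$p_i(0)\ne0$, with distinct orders at $0$ and at $\infty$. Put
$\eta_i=u^{a_i}\om_i$.

By Lemma~\ref{adapted}, $\eta_i$ is regular at $0$ and vanishes at $\infty$ to
order at least $\deg p_i$. Since $\eta_i\ne0$, it has a pole at some $b_s$, and
$\deg p_i\le kA-2$. Define $\ell_{is}(g)=\Res_{b_s}(g\,\eta_i)$, where
$x=u-b_s$. These functionals are not all zero, and (a) is the residue theorem.
Take $K_i=a_i$. Since $u^{a_i}=b_s^{a_i}e^{a_iF_s}$, we have
$R_{is}\,g=\Res_{b_s}(g\,\om_i)\,f_i$. So (b) and (c) follow from (P1) and (P2).
\end{proof}

\subsection{Degeneration}
In this subsection we regard $U$ as a base point free space of sections of a
line bundle $L$. By (P1), the elements of $U'$ are then sections of
$K_Y\otimes L^{-1}$ regular outside $P$, and their poles are bounded by the pole
orders of $\ka$. The bound in the next lemma is independent of the degree of $L$
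and of the ramification at $P$.

\begin{lem}\label{bound}
The Wronskian of $U$ has at most $m^2(2g-2+|P|)$ zeros outside $P$, counted with
multiplicity.
\end{lem}
\begin{proof}
The product $w=\Wr(f_1,\dots,f_m)\Wr(\om_1,\dots,\om_m)$ is a nonzero rational
section of $K_Y^{\otimes m^2}$. Both factors are regular outside $P$. Near
$p\in P$,
\[
w=\det\Bigl(\sum_if_i^{(\mu)}(x)\,g_i^{(\nu)}(x)\Bigr)_{0\le\mu,\nu<m}\,
(dx)^{m^2}.
\]
By (P2), the $(\mu,\nu)$ entry has a pole of order at most $\mu+\nu$. So $w$ has
a pole of order at most $m(m-1)$ at $p$. The divisor of $w$ has degree
$m^2(2g-2)$, and the bound follows.
\end{proof}

Let $\mathcal O$ be the local ring of a point on a smooth complex curve, with
uniformizer $\ep$. Let $\mathcal Y$ be a regular surface, flat and projective
over $\mathcal O$, whose generic fiber is a smooth curve of genus $g$. Assume
that the special fiber is reduced and nodal, and that its dual graph is a tree.
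Let $P$ be a finite set of disjoint sections. The {\it special points\/} of a
component of the special fiber are its nodes and its marked points.

\begin{prop}\label{limit}
Let $\ka$ be a Petri tensor of rank $m$ on the generic fiber, defined over the
fraction field of $\mathcal O$. Then some component $Y$ of the special fiber
carries a Petri tensor $\bar\ka$, with respect to its special points, with the
following properties at every marked point $p$ of $Y$.
\begin{enumerate}
\item[(i)] The pole order of $\bar\ka$ is at most that of $\ka$.
\item[(ii)] The vanishing sequence of $\bar\ka$ is obtained from that of $\ka$
by increasing each term by at most $m^2(2g-2+|P|)$ and passing to a subsequence.
\end{enumerate}
\end{prop}
\begin{proof}
Extend $L$ to a line bundle $\mathcal L$ on $\mathcal Y$, and regard the
elements of $U'$ as rational sections of
$\om_{\mathcal Y/\mathcal O}\otimes\mathcal L^{-1}$. For a component $Y$, let
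$U_Y\subset U$ and $U'_Y\subset U'$ be the $\mathcal O$-lattices of sections
having no pole along $Y$. Restriction to $Y$ is injective on $U_Y/\ep U_Y$ and
on $U'_Y/\ep U'_Y$.

Multiply $\ka$ by a power of $\ep$ so that it lies in $U_{Y'}\otimes U'_{Y'}$
for every component $Y'$, but not in $\ep\,U_Y\otimes U'_Y$ for some component
$Y$. Let $\bar\ka\ne0$ be its restriction to $Y$. The following pass directly to
the restriction: condition (P3), regularity outside the special points, and, at
the marked points, the vanishing of residues, (P2), and the bound (i).

Consider a node joining $Y$ to $Y'$. Choose analytic coordinates $x,x'$ with
$xx'=\ep$ and $Y=\{x'=0\}$, and trivialize $\mathcal L$. For $f\in U$ and
$\om\in U'$, the integral of $f\om$ over the vanishing cycle in a nearby fiber is
zero, because the cycle separates the fiber and $f\om$ has no residues. Hence
$\bar\ka$ satisfies (P1).

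Write $\ka=\sum_{a,c\in\Z}\ka_{ac}(\ep)\,x^ay^c\,dy/y$. Since
$\ka\in U_{Y'}\otimes U'_{Y'}$ and $x=\ep/x'$, we have
$\ord_\ep\ka_{ac}+a+c\ge0$. So only terms with $a+c\ge0$ occur in
$\bar\ka=\sum_i\bar f_i\otimes\bar\om_i$. It follows that the operator
$g\mapsto\sum_i\Res(g\bar\om_i)\bar f_i$ on $\C((x))$ preserves the filtration
by order, and acts on the graded piece of degree $a$ by the scalar
$\ka_{a,-a}(0)$. Its square is zero by (P1), so these scalars vanish. Thus only
terms with $a+c\ge1$ occur, which is (P2) at the node.

It remains to prove (ii). Let $\alpha_i$ and $\bar\alpha_i$ be the vanishing
sequences at $p$ of $U$ and of $U_Y/\ep U_Y$. By semicontinuity,
$\bar\alpha_i\ge\alpha_i$. The Wronskian of a basis of $U_Y$ restricts to the
Wronskian of $U_Y/\ep U_Y$, which is nonzero. Therefore
$\sum_i(\bar\alpha_i-\alpha_i)$ is the number of zeros of the Wronskian of $U$
that lie outside $P$ and specialize to $p$. Lemma~\ref{bound} bounds this number.
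Finally, the sections $\bar f_i$ span a subspace of $U_Y/\ep U_Y$.
\end{proof}

\section{Two transversality theorems}\label{main}
From now on the ground field is $\C$.

\subsection{Spaces of quasi-exponentials}
Let $K_1,\dots,K_N$ be distinct, and let $\bs\la=(\la_1,\dots,\la_N)$ be
nonnegative integers with sum $n\ge1$. The variety
\[
\bar\Omega_{\bs\la}=\prod_{i=1}^N\PP\bigl(\C[u]_{\le\la_i}\bigr)
\]
parametrizes the spaces $X$ with a basis $f_i=e^{K_iu}p_i(u)$, where
$\deg p_i\le\la_i$. Its open subset on which $\deg p_i=\la_i$ for all $i$ is the
affine space $\Omega_{\bs\la}$ of \cite{MTV1}.

The Wronskian of $X$ is an exponential times a nonzero polynomial of degree at
most $n$. So a nonzero element of $X$ vanishes at any point to order less than
$M=n+N$. Taking jets at distinct points $b_1,\dots,b_k$ therefore defines a
morphism
\[
\iota:\bar\Omega_{\bs\la}\to\Gr(N,J)^k.
\]

\begin{thm}\label{first}
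Fix $N$, $n$, and distinct complex numbers $b_1,\dots,b_k$. There are a
hypersurface $Z\subset\C^N$ and a constant $C$ such that, for every $\bs\la$ with
sum $n$, the map $\iota$ is transversal to every product of Schubert cells in
each of the following cases:
\begin{enumerate}
\item[(i)] $\bs K\notin Z$;
\item[(ii)] $\bs K$ is $C$-lacunary;
\item[(iii)] the $b_s$ are integers, distinct modulo a prime $p\ge n+N$, and
$K_i=p^{-i}$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that transversality fails at $X$. By Lemma~\ref{conormal}, there are
raising operators $\varphi_s=\sum_if_i(b_s+x)\otimes v_{is}$, not all zero, such
that every $v_{is}$ vanishes on the jets of $X$ at $b_s$ and $\sum_s\varphi_s$
vanishes on the tangent space of $\bar\Omega_{\bs\la}$. Put
\[
F_s=x\,,\qquad \ell_{is}(g)=v_{is}\bigl(e^{K_i(b_s+x)}g\bigr).
\]
Then $R_{is}=f_i(b_s+x)\otimes v_{is}$, so conditions (b) and (c) of
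Section~\ref{system} hold. The tangent vector that varies $p_i$ in the direction
$q$ gives (a). Thus $\bs K$ is exceptional, and cases (i) and (ii) follow from
Corollary~\ref{complex}.

In case (iii), conditions (a)--(c) have rational coefficients. A nontrivial
complex solution would give one over $\overline{\mathbb Q}$. This is impossible
by Proposition~\ref{valued}, applied to an extension of the $p$-adic absolute
value.
\end{proof}

\subsection{Linear series on general curves}
\begin{thm}\label{second}
Fix integers $g\ge0$ and $N,k,A\ge1$. There are a hypersurface $Z\subset\C^N$
and a constant $C$ with the following property. Take any degree $d$ and any
vanishing sequences $a(p_0),\dots,a(p_{k+1})$ of length $N$ such that
\begin{enumerate}
\item[(i)] $a_N(p_s)\le A$ for $s=1,\dots,k$;
\item[(ii)] the sequence $a(p_0)$ lies outside $Z$, or is $C$-lacunary.
\end{enumerate}
Then, for a general curve $Y$ of genus $g$ with general points
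$P=\{p_0,\dots,p_{k+1}\}$, the scheme $G_d(Y,P,\bs a)$ is smooth of the
expected dimension \eqref{rho} at each of its points.

If $g=0$, the same holds for any given distinct points, with $Z$ and $C$
depending on them.
\end{thm}
\begin{proof}
Fix distinct $b_1,\dots,b_k\in\C^*$, and take $M$ and $F_s$ as in
Lemma~\ref{line}. Put $E=N^2(2g+k)$. Call a sequence in $\C^N$ {\it bad\/} if
some nonempty subsequence becomes exceptional after integers between $0$ and $E$
are added to its terms. There are finitely many such operations. So by
Corollary~\ref{complex}, the bad sequences lie in a hypersurface $Z$. For large
$C$, each operation turns a $C$-lacunary sequence into a
$(C-E)/(1+E)$-lacunary one. Hence we can choose $C$ so that no $C$-lacunary
sequence is bad. It is enough to show that $a(p_0)$ is bad whenever the
conclusion fails.

For $g=0$ and given points, choose the coordinate with $p_0=0$ and
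$p_{k+1}=\infty$, and take $b_s=p_s$. The claim follows from
Lemmas~\ref{tangent} and~\ref{line}.

For general curves, consider the chain $Y_0\cup Y_1\cup\dots\cup Y_g$, where
$Y_0=\PP^1$ and $Y_1,\dots,Y_g$ are elliptic. The component $Y_0$ carries
$p_0=0$ and $p_s=b_s$ for $s=1,\dots,k$, and meets $Y_1$ at $\infty$. The point
$p_{k+1}$ lies on $Y_g$; if $g=0$, it is the point $\infty$. On every elliptic
component, choose the two special points so that their difference is not
torsion. This is a stable pointed curve.

The pointed curves for which the conclusion fails form a constructible subset of
the moduli space. Suppose that it is dense. Then there is a one-parameter
smoothing of the chain whose geometric generic fiber belongs to this subset. By
Lemma~\ref{tangent}, that fiber carries a Petri tensor $\ka$ of rank at most
$N$. Its pole orders at $p_1,\dots,p_k$ are at most $A$, and its vanishing
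sequence at $p_0$ is a subsequence of $a(p_0)$.

Make a finite base change so that $\ka$ is defined over the base, and take the
minimal resolution of the total space. This inserts chains of rational curves at
the nodes, each curve having two special points. Apply Proposition~\ref{limit}.
By Lemma~\ref{two}, the component carrying $\bar\ka$ must be $Y_0$. By
Lemma~\ref{line}, the vanishing sequence of $\bar\ka$ at $0$ is exceptional. By
part (ii) of the proposition, $a(p_0)$ is bad.
\end{proof}

\section{Applications}\label{app}
\subsection{Singularities of intersections}
Let $\bs\la^{(1)},\dots,\bs\la^{(k)}$ be partitions with at most $N$ parts, and
assume that $r=n-\sum_s|\bs\la^{(s)}|\ge0$. Let $\Sigma^\circ\subset\Gr(N,J)^k$
be the product of the cells with vanishing orders $\la^{(s)}_i+N-i$, and let
$\Sigma$ be its closure. In the next two corollaries, $\bs K$ satisfies one of
the conditions of Theorem~\ref{first}.

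\begin{cor}
The scheme $\iota^{-1}(\Sigma)$, if nonempty, is normal and Cohen--Macaulay of
pure dimension $r$, with rational singularities. Its singular locus is the
preimage of the singular locus of $\Sigma$.
\end{cor}
\begin{proof}
Transversality to all orbits of $B^k$ means that the map
\[
B^k\times\bar\Omega_{\bs\la}\to\Gr(N,J)^k,\qquad
(\beta,X)\mapsto\beta\,\iota(X)\,,
\]
is smooth. Hence $B^k\times\iota^{-1}(\Sigma)\to\Sigma$ is smooth. Schubert
varieties are normal and Cohen--Macaulay, with rational singularities \cite{BK}.
These properties, as well as smoothness, are local in the smooth topology.
\end{proof}

\subsection{Spectrum of the Gaudin model with moving points}
Let $\bs\la$ be a partition, and let $L_{\bs\mu}(b)$ denote the evaluation
$\mathfrak{gl}_N[t]$-module with highest weight $\bs\mu$. Consider the Bethe
algebra $\mathcal B_{\bs K}$ acting on the weight $\bs\la$ subspace of a tensor
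product of polynomial evaluation modules at distinct points. By
\cite[Theorem~7.1]{MTV1}, its joint eigenvalues are given by the monic
differential operators of order $N$ whose kernels lie in $\Omega_{\bs\la}$, have
the ramification prescribed by the highest weights at those points, and have no
other ramification in $\C$. We identify an eigenvalue with that kernel. Let $V$
be the vector representation.

\begin{cor}
As $z_1,\dots,z_r$ range over $\C\setminus\{b_1,\dots,b_k\}$, the joint
eigenvalues of $\mathcal B_{\bs K}$ on
\[
\bigl(L_{\bs\la^{(1)}}(b_1)\otimes\dots\otimes L_{\bs\la^{(k)}}(b_k)\otimes
V(z_1)\otimes\dots\otimes V(z_r)\bigr)_{\bs\la}
\]
form a smooth locally closed subvariety of $\Omega_{\bs\la}$, of pure dimension
$r$ if it is nonempty.
\end{cor}
\begin{proof}
The module $V(z)^{\otimes j}$ is a direct sum of modules $L_{\bs\mu}(z)$, and
every partition $\bs\mu$ of $j$ with at most $N$ parts occurs. So the set in
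question is $\Omega_{\bs\la}\cap\iota^{-1}(\Sigma^\circ)$. Apply
Theorem~\ref{first}.
\end{proof}

In particular, this variety is smooth even over the complex values of
$z_1,\dots,z_r$ at which the Bethe algebra is not diagonalizable.

\subsection{On the hypotheses}
Some condition on $\bs K$ is necessary in Theorem~\ref{first}.

\begin{example}
Let $N=2$, $\bs\la=(1,1)$, $p_i=u-t_i$, and $K=K_2-K_1$. The Wronskian is an
exponential times $K(u-t_1)(u-t_2)+\delta$, where $\delta=t_2-t_1$. It vanishes
at $b_1$ and $b_2$ exactly when
\[
t_1+t_2=b_1+b_2\,,\qquad \delta^2-4\delta/K=(b_1-b_2)^2.
\]
The intersection is a double point if $K^2(b_1-b_2)^2=-4$.
\end{example}

We do not know whether condition (ii) of Theorem~\ref{second} is necessary, even
for three points on $\PP^1$.

\end{document}
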